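\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\GC}{\mathsf{G_C}}
\newcommand{\DC}{\mathsf{D_C}}
\newcommand{\GM}{\mathsf{G}_\mu}
\newcommand{\DM}{\mathsf{D}_\mu}
\newcommand{\Ann}{\mathsf{A}}
\newcommand{\cb}{\Box^{+}}
\newcommand{\cd}{\Diamond^{+}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\dep}[1]{\|#1\|}
\newcommand{\den}[1]{\langle #1\rangle}
\newcommand{\hgt}{\mathit{ht}}
\newcommand{\rul}[3]{{#1}\;\dfrac{#2}{#3}}

\title{Optimal Bounds on the Depth of Proofs\\ for Common Knowledge and the Modal $\mu$-Calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

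\begin{document}
\maketitle

\begin{abstract}
We determine the ordinals which measure proofs in the infinitary sequent systems for two modal fixpoint logics.

The first part is about common knowledge. The known bound on the depth of cut-free proofs is the Veblen ordinal $\varphi_20$. We show that the exact bound is $\omega^2$, both for ordinary and for nested sequents. A provable sequent with $n$ subformulas has a cut-free proof of depth below $\omega\cdot2^n$, and the exponential cannot be avoided.

The second part is about the full modal $\mu$-calculus with Kozen's $\omega$-rule. Here the exact bound is $\omega^\omega$. A valid formula of length $n$ has a cut-free proof of depth below $\omega^{n^2}$, and the square cannot be avoided.
\end{abstract}

\section{Introduction}

\textbf{The problem of the depth of infinitary proofs.} A greatest fixpoint can be introduced by a rule which has one premise for each finite approximation. Such rules give cut-free systems for common knowledge, due to Alberucci and J\"ager \cite{AJ}, and for the modal $\mu$-calculus, due to Kozen \cite{Koz} and, in cut-free form, to J\"ager, Kretz and Studer \cite{JKS08}. Proofs in these systems have transfinite depth. We call the least $\gamma$ such that every provable formula has a proof of depth below $\gamma$ the \emph{ordinal of the system}.

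Br\"unnler and Studer \cite{BS09} proved syntactic cut-elimination for common knowledge by passing through nested sequents. Their analysis, which forms Chapter~3 of Br\"unnler's \emph{Nested Sequents} \cite{Bru}, bounds the ordinals of both the shallow system $\GC$ and the nested system $\DC$ by $\varphi_20$; see also the survey \cite{MaSt}. We know of no later improvement. That chapter closes by asking whether $\varphi_20$ is optimal, whether modal logic has a boundedness lemma, and whether stronger fixpoint logics can be analysed. It names $\varphi_\omega0$ as a prospective bound for the $\mu$-calculus. The nested system which later appeared in \cite{BS12} is complete only for a fragment, and we know of no bound for the complete system of \cite{JKS08}. We answer these three questions.

\textbf{Common knowledge.} In \cite{Bru} a nested proof of depth $\alpha$ with cut ranks below $\omega\cdot k$ becomes a cut-free proof of depth $\varphi_1^k(\alpha)$. We replace this by a bound which depends only on the conclusion: if it has $n$ subformulas, then depth below $\omega\cdot2^n$ suffices in both systems (Theorem~\ref{t:ck}). The argument does not use semantics. Conversely, there are valid formulas of length $O(m)$ which need depth $\omega\cdot2^m$ (Theorem~\ref{t:cklow}). So the ordinal of both systems is $\omega^2$.

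\textbf{The $\mu$-calculus.} A valid formula of length $n$ in which $\nu$ is nested at most $d$ times has a cut-free proof of depth below $\omega^{nd+1}$ (Theorem~\ref{t:mu}). No restriction on alternation or guardedness is needed. Conversely, there are valid formulas of length $O(m+d)$ which need depth $\omega^{md}$ (Theorem~\ref{t:mulow}). So the ordinal is $\omega^\omega$, again for both shallow and nested sequents. For neither logic does the cut rule lower the ordinal.

\textbf{Where the ideas come from.} The upper bound for common knowledge is a pigeonhole argument on depths, in the spirit of Pratt's elimination of Hintikka sets \cite{Pra}. For the $\mu$-calculus we annotate formulas with the signatures of Streett and Emerson \cite{SE}. Kozen \cite{Koz} already combined such annotations with well-quasi-orders, and keeping only the least copy of a formula resembles thinning in the systems of Jungteerapanich and Stirling \cite{Jun,Sti}. The final count uses the maximal order types of de Jongh and Parikh \cite{dJP}, which Blass and Gurevich \cite{BG} applied to program termination. The binary counter in the first lower bound is a standard device.

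\textbf{The plan.} Section~2 treats common knowledge and Section~3 the $\mu$-calculus. Each presents the systems, then the upper bound, then the lower bounds. Section~4 discusses related work and what remains open.

\section{Systems for Common Knowledge}

We first bound the depth of proofs in the shallow system. We then transfer the bound to the nested system by an embedding which adds only finitely much depth. The lower bounds follow from a boundedness lemma.

\subsection{The Sequent Systems}

\textbf{Formulas.} Fix a number $h\geq1$ of agents. With $1\leq i\leq h$, formulas are given by
\[
A::=p\mid\bar p\mid A\vee A\mid A\wedge A\mid\Diamond_iA\mid\Box_iA\mid\cd A\mid\cb A\quad.
\]
The formula $\cb A$ expresses common knowledge: $A$ holds at all states reachable in one or more steps of any agents. Its dual is $\cd$. The negation $\bar A$ is defined by the De Morgan laws, and $\supset$ and $\leftrightarrow$ are abbreviations. We put $\Box A=\Box_1A\wedge\dots\wedge\Box_hA$ and $\Diamond A=\Diamond_1A\vee\dots\vee\Diamond_hA$, bracketed to the left, and write $\Box^k$ and $\Diamond^k$ for iterations.

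The \emph{parts} of $\Diamond A$ are all formulas $\Diamond_lA$ and $\Diamond_1A\vee\dots\vee\Diamond_lA$ with $l\leq h$. The \emph{$i$-parts} of $\Box A$ are $\Box_iA$ and all formulas $\Box_1A\wedge\dots\wedge\Box_lA$ with $i\leq l\leq h$.

\textbf{Sequents and proofs.} A \emph{shallow sequent} is a finite multiset of formulas. A \emph{nested sequent} is a finite multiset of formulas and of expressions $[\Gamma]_i$ with $\Gamma$ a nested sequent. It is thus a tree whose nodes carry formulas and whose edges carry agents. Its \emph{corresponding formula} reads the comma as $\vee$ and $[\;]_i$ as $\Box_i$. By $\Gamma\{\;\}$ we denote a nested sequent with a hole at some node.

Figure~\ref{f:ck} shows the systems $\GC$ and $\DC$ of \cite{Bru}. Their cut rules infer $\Gamma,\Delta$ from $\Gamma,A$ and $\Delta,\bar A$, and $\Gamma\{\emptyset\}$ from $\Gamma\{A\}$ and $\Gamma\{\bar A\}$, respectively. Cut is not present unless we say so. Proofs are well-founded trees. The \emph{depth} of a proof is the least ordinal above the depths of its immediate subproofs.

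\begin{figure}[t]
\fbox{\parbox{.97\textwidth}{
\[
\Gamma,p,\bar p\qquad
\rul{\wedge}{\Gamma,A\quad\Gamma,B}{\Gamma,A\wedge B}\qquad
\rul{\vee}{\Gamma,A,B}{\Gamma,A\vee B}\qquad
\rul{\Box_i}{\Gamma,\cd\Delta,A}{\Diamond_i\Gamma,\cd\Delta,\Box_iA,\Sigma}
\]
\[
\rul{\cb}{\Gamma,\Box^kA\quad\text{for all }k\geq1}{\Gamma,\cb A}\qquad
\rul{\cd}{\Gamma,\cd A,\Diamond A}{\Gamma,\cd A}
\]
\hrule
\[
\Gamma\{p,\bar p\}\qquad
\rul{\wedge}{\Gamma\{A\}\quad\Gamma\{B\}}{\Gamma\{A\wedge B\}}\qquad
\rul{\vee}{\Gamma\{A,B\}}{\Gamma\{A\vee B\}}
\]
\[
\rul{\Box_i}{\Gamma\{[A]_i\}}{\Gamma\{\Box_iA\}}\qquad
\rul{\Diamond_i}{\Gamma\{\Diamond_iA,[\Delta,A]_i\}}{\Gamma\{\Diamond_iA,[\Delta]_i\}}
\]
\[
\rul{\cb}{\Gamma\{\Box^kA\}\quad\text{for all }k\geq1}{\Gamma\{\cb A\}}\qquad
\rul{\cd}{\Gamma\{\cd A,\Diamond^kA\}}{\Gamma\{\cd A\}}\;\;k\geq1
\]
}}
\caption{System $\GC$ (above) and system $\DC$ (below)}\label{f:ck}
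\end{figure}

\begin{fact}[Known properties, {\cite[Chapter 3]{Bru}}]\label{f:known}\hspace{0mm}\\
(i) Weakening and contraction are depth-preserving admissible for both systems. The $\vee$-rule of $\GC$ and all rules of $\DC$ are depth-preserving invertible.\\
(ii) Cut is admissible for both systems, by a syntactic procedure.\\
(iii) If $\DC$ proves a sequent, then $\GC$ proves its corresponding formula.\\
(iv) Every valid formula is provable in both systems.
\end{fact}

We write $\dep\Gamma$ for the least depth of a proof of $\Gamma$ in $\GC$, or $\infty$ if there is none. By (i), $\dep\Gamma$ depends only on the underlying set of $\Gamma$, and it does not grow when this set grows. We use weakening and contraction without mention.

\begin{definition}[Hintikka set]
A set $H$ of formulas is a \emph{Hintikka set} if it contains no pair $p,\bar p$ and
\begin{enumerate}
\item if $A\vee B\in H$ then $A\in H$ and $B\in H$,
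\item if $A\wedge B\in H$ then $A\in H$ or $B\in H$,
\item if $\cd A\in H$ then $\Diamond A\in H$,
\item if $\cb A\in H$ then $\Box^kA\in H$ for some $k\geq1$.
\end{enumerate}
We put $H/i=\{A\mid\Diamond_iA\in H\}\cup\{\cd A\mid\cd A\in H\}$.
\end{definition}

\begin{lemma}[Reaching a box rule]\label{l:reach}
Let $H$ be a Hintikka set, $\Gamma\subseteq H$ and $\dep\Gamma\leq\alpha$. Then $\dep{\Lambda,A}<\alpha$ for some $\Box_iA\in H$ and some finite $\Lambda\subseteq H/i$.
\end{lemma}
\begin{proof}
By induction on a proof of $\Gamma$ of depth at most $\alpha$. It is not an axiom. If it ends in a $\Box_i$-rule, then the premise is as required. Every other rule has a premise contained in $H$.
\end{proof}

\subsection{An Upper Bound for the Shallow System}

Fix a set $S$ of $n$ formulas which is closed under subformulas. For $\Delta\subseteq S$ let
\[
\Delta_i=\{A\mid\Diamond_iA\in\Delta\}\cup\{A,\cd A\mid\cd A\in\Delta\}\quad,
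\]
which is again a subset of $S$. Call $\Delta$ \emph{saturated} if it satisfies clauses 1 and 2 above. Let $b=nh+h$ and $c=b+n$.

\begin{lemma}[Derived rules]\label{l:derived}
Let $\Delta\subseteq S$, let $A$ be any formula and $\Sigma$ any sequent.\\
(i) If $\dep{\Delta_i,A}\leq\gamma$ then $\dep{\Delta,\Box_iA}\leq\gamma+b$.\\
(ii) If $\dep{\Delta_i,A}\leq\gamma$ for all $i$ then $\dep{\Delta,\Box A}\leq\gamma+b$.\\
(iii) If $\dep{\Delta',\Sigma}\leq\gamma$ for all saturated $\Delta'$ with $\Delta\subseteq\Delta'\subseteq S$, then $\dep{\Delta,\Sigma}\leq\gamma+n$.
\end{lemma}
\begin{proof}
From $\Delta_i,A$ one $\Box_i$-rule yields $\Delta,\Box_iA$ together with all $\Diamond_lC$ for $\cd C\in\Delta$ and $l\leq h$. For each such $C$ we remove these formulas by $h-1$ instances of $\vee$ and one of $\cd$. This takes at most $1+nh$ steps and gives (i). Another $h-1$ levels of $\wedge$ give (ii). For (iii), apply $\vee$ or $\wedge$ upwards to a formula which violates saturation, keeping that formula. In each premise the subset of $S$ grows strictly, so this happens at most $n$ times on each branch.
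\end{proof}

The next lemma is central. It says that the depths of the subsets of $S$ cannot jump over an interval of length $\omega$.

\begin{lemma}[Gap Lemma]\label{l:gap}
Let $\delta$ be an ordinal such that no $\Delta\subseteq S$ satisfies $\delta<\dep\Delta\leq\delta+\omega$. Then $\dep\Delta\leq\delta$ for every provable $\Delta\subseteq S$.
\end{lemma}
\begin{proof}
We show, for all $\Delta\subseteq S$, $B\in S$ and $k\geq0$ such that $\Delta,\Box^kB$ is provable, that
\begin{equation}\label{e:gap}
\dep{\Delta,\Box^kB}\leq\delta+c\cdot k\quad.
\end{equation}
The lemma is the case $k=0$. We use induction on $\alpha=\dep{\Delta,\Box^kB}$. If $k=0$ we may assume $B\in\Delta$.

Let $\Delta'$ be saturated with $\Delta\subseteq\Delta'\subseteq S$, and suppose that it contains no pair $p,\bar p$. We have $\dep{\Delta',\Box^kB}\leq\alpha$. Call
\begin{itemize}
\item $\Box_iA$ \emph{good} if $\dep{\Delta'_i,A}<\alpha$,
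\item $\Box A$ \emph{good} if $\Box_iA$ is good for all $i$, and
\item $\cb A$ \emph{good} if $\Box^jA$ is good for all $j\geq1$.
\end{itemize}

\textbf{Claim.} Some $\Box_iA\in\Delta'$ is good, or some $\cb A\in\Delta'$ is good, or $k\geq1$ and $\Box^kB$ is good.

Suppose not. We extend $\Delta'$ to a set $H$. For each $\cd A\in\Delta'$ add the parts of $\Diamond A$. For each $\cb A\in\Delta'$ choose $j\geq1$ and $i$ such that $\Box_i\Box^{j-1}A$ is not good, and add the $i$-parts of $\Box^jA$. If $k\geq1$, choose $i$ such that $\Box_i\Box^{k-1}B$ is not good, and add the $i$-parts of $\Box^kB$. Then $H$ is a Hintikka set which contains $\Delta',\Box^kB$. Further, $H/i=\Delta'_i$ for all $i$, and no formula $\Box_iA\in H$ is good. This contradicts Lemma~\ref{l:reach} and proves the claim.

We consider the three cases, using Lemma~\ref{l:derived} in each.

If $\Box_iA\in\Delta'$ is good, then the induction hypothesis gives $\dep{\Delta'_i,A}\leq\delta$. Thus $\dep{\Delta'}\leq\delta+b$, and by the assumption on $\delta$ we get $\dep{\Delta'}\leq\delta$.

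If $\cb A\in\Delta'$ is good, then the induction hypothesis gives $\dep{\Delta'_i,\Box^{j-1}A}\leq\delta+c(j-1)$ for all $i$ and all $j\geq1$. Thus $\dep{\Delta',\Box^jA}<\delta+\omega$ for all $j\geq1$. The $\cb$-rule yields $\dep{\Delta'}\leq\delta+\omega$, and again we get $\dep{\Delta'}\leq\delta$.

If $k\geq1$ and $\Box^kB$ is good, then the induction hypothesis gives $\dep{\Delta'_i,\Box^{k-1}B}\leq\delta+c(k-1)$ for all $i$. Thus $\dep{\Delta',\Box^kB}\leq\delta+c(k-1)+b$.

So for $k\geq1$ this last bound holds for all saturated $\Delta'\supseteq\Delta$, including those which are axioms, and Lemma~\ref{l:derived}(iii) gives \eqref{e:gap}. For $k=0$ all these $\Delta'$ satisfy $\dep{\Delta'}\leq\delta$. Hence $\dep\Delta\leq\delta+n$, and so $\dep\Delta\leq\delta$.
\end{proof}

\begin{proposition}[Compression]\label{p:compress}
If $\Gamma$ has $n$ subformulas and is provable in $\GC$, then $\dep\Gamma\leq\omega\cdot(2^n-1)$.
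\end{proposition}
\begin{proof}
Let $S$ be the set of subformulas of $\Gamma$. The empty sequent is not provable, so at most $2^n-1$ subsets of $S$ are provable. Hence one of the $2^n$ disjoint intervals $(\omega\cdot j,\;\omega\cdot j+\omega]$ with $j<2^n$ contains no value $\dep\Delta$ with $\Delta\subseteq S$. Apply the Gap Lemma with $\delta=\omega\cdot j$.
\end{proof}

\subsection{Embedding Shallow into Deep}

The embedding in \cite{Bru} turns depth $\alpha$ into $\omega\cdot\alpha$, which is too much here. We avoid this by leaving each $\cd$-formula at the node where it first appears.

\begin{lemma}[Shallow into deep]\label{l:embed}
If $\Gamma$ has a proof of depth $\alpha$ in $\GC$, then it has a proof of depth below $\alpha+\omega$ in $\DC$.
\end{lemma}
\begin{proof}
A sequent at distance $s$ from the root of the given proof has at most $|\Gamma|+2s$ formulas. Say that a nested sequent $\Lambda$ \emph{represents} a shallow sequent $\Delta$ at its node $x$ if every formula of $\Delta$ is in $x$, except that a formula $\cd A$ may instead be in an ancestor of $x$.

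Let $\Delta$ occur at distance $s$, and let $\Lambda$ represent it at a node $x$ of depth at most $s$. If $\Delta$ is an axiom then so is $\Lambda$. Otherwise we simulate the rule above $\Delta$ upwards, keeping main formulas by contraction.
\begin{itemize}
\item The rules $\wedge$, $\vee$ and $\cb$ are applied at $x$.
\item For $\Box_i$ we apply $\Box_i$ at $x$, which creates a child $y$. We then apply $\Diamond_i$ to each $\Diamond_i$-formula of $\Delta$. The result represents the premise at $y$.
\item For $\cd$, let the main formula $\cd A$ lie $t\leq s$ edges away from $x$. We apply $\cd$ there to obtain $\Diamond^{t+1}A$. Then $h-1$ instances of $\vee$ and one instance of a $\Diamond_i$-rule for each of the $t$ edges bring $\Diamond A$ to $x$.
\end{itemize}
In each case we reach sequents which represent the premises at nodes of depth at most $s+1$, in at most $f(s)=|\Gamma|+1+(h+2)s$ steps.

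Let the subproof of $\Delta$ have depth $\lambda+r$, with $\lambda$ zero or a limit and $r$ finite. We show by induction on this subproof that $\Lambda$ has a proof of depth at most $\lambda+f(s)+\dots+f(s+r)$. An immediate subproof of depth below $\lambda$ has a translation of depth below $\lambda$. An immediate subproof of depth $\lambda+r'$ with $r'<r$ has a translation of depth at most $\lambda+f(s+1)+\dots+f(s+r)$. Adding $f(s)$ steps gives the bound. The lemma is the case $s=0$.
\end{proof}

\begin{theorem}[Cut-elimination with an exponential bound]\label{t:ck}
Let $\Gamma$ be a shallow sequent with $n$ subformulas. Suppose that it is provable in $\GC$ with cut or in $\DC$ with cut, or that it is a valid formula. Then it has cut-free proofs of depth below $\omega\cdot2^n$ in both $\GC$ and $\DC$.
\end{theorem}
\begin{proof}
Cuts are removed by induction on the given proof, using Fact~\ref{f:known}(ii). By the other parts of that fact, $\Gamma$ is then provable in $\GC$ in each case. Apply Proposition~\ref{p:compress} and Lemma~\ref{l:embed}.
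\end{proof}

\begin{remark}[Nested conclusions]
Every provable nested sequent also has a proof of depth below $\omega^2$. Weaken a fresh proposition into each empty node and apply the theorem to the corresponding formula. Then invert $\vee$ and $\Box_i$, and erase the fresh proposition, which takes part in no axiom.
\end{remark}

\subsection{Lower Bounds}

A Hintikka set describes a state of a countermodel. A valid formula has no countermodel, but it may have a structure which behaves like one until an ordinal runs out. That ordinal is then a lower bound on the depth of proofs.

\begin{definition}[ranked family]
A \emph{ranked family} assigns to each element $w$ of a set $W$ a Hintikka set $H_w$ and an ordinal $\rho(w)$ such that the following holds. Whenever $\Box_iA\in H_w$ and $\beta<\rho(w)$, there is $w'\in W$ with
\[
\rho(w')\geq\beta\qquad\text{and}\qquad H_w/i\cup\{A\}\subseteq H_{w'}\quad.
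\]
We also require that $\cd A\in H_w$ implies $\Diamond^kA\in H_w$ for all $k\geq1$. The family is \emph{total} if each $H_w$ contains $A$ or $\bar A$ for every formula $A$.
\end{definition}

\begin{lemma}[Boundedness Lemma]\label{l:bound}
Given a ranked family and $\Gamma\subseteq H_w$, every proof of $\Gamma$ in $\GC$ or $\DC$ has depth at least $\rho(w)$. If the family is total, then this also holds for proofs with cut.
\end{lemma}
\begin{proof}
For $\GC$ we use induction on the proof, for all $w$ at once. The sequent $\Gamma$ is not an axiom. Each rule other than $\Box_i$ has a premise contained in $H_w$; for cut this follows from totality. If the last rule is $\Box_i$, then for each $\beta<\rho(w)$ its premise is contained in some $H_{w'}$ with $\rho(w')\geq\beta$. So the proof has depth greater than each $\beta<\rho(w)$.

For $\DC$ we consider nested sequents with a map $g$ from their nodes to $W$. We require that the formulas in a node $x$ lie in $H_{g(x)}$, and that $H_{g(x)}/i\subseteq H_{g(y)}$ for each $i$-child $y$ of $x$. We show by induction that every proof of such a sequent has depth at least $\gamma=\min_x\rho(g(x))$. Again the sequent is not an axiom, and each rule other than $\Box_i$ has a premise for which the same $g$ works. For $\Box_i$ and each $\beta<\gamma$ we can extend $g$ to the new node by some $w'$ with $\rho(w')\geq\beta$. So the proof has depth greater than each $\beta<\gamma$.
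\end{proof}

We now force the $\cb$-rule to be used once for each value of a binary counter. Take propositions $b_0,\dots,b_{m-1}$ for the bits and $c_0,\dots,c_m$ for the carries, and let
\begin{align*}
C_m&=\bar c_m\wedge\bigwedge_{l<m}\Big(\big(c_{l+1}\leftrightarrow(c_l\wedge b_l)\big)\wedge\big((b_l\leftrightarrow\bar c_l)\supset\Box b_l\big)\wedge\big((b_l\leftrightarrow c_l)\supset\Box\bar b_l\big)\Big)\quad,\\
D_m&=\bar C_m\vee\cb\bar c_0\quad,\\
F_m&=\cb\bar c_0\vee\cd D_m\quad.
\end{align*}
The \emph{value} of a state is the number with bits $b_l$. If $C_m$ holds at a state of value $v$, then all successors have value $v+1$ if $c_0$ holds, and value $v$ otherwise. The only modalities in $\bar C_m$ are the $\Diamond_i$. For fixed $h$ the length of $F_m$ is $O(m)$.

\begin{theorem}[Lower bound]\label{t:cklow}
The formula $F_m$ is valid, and each of its proofs in $\GC$ or $\DC$ has depth at least $\omega\cdot2^m$.
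\end{theorem}
\begin{proof}
If $F_m$ fails at a state, then $\cd c_0$ holds there, and $C_m\wedge\cd c_0$ holds at all states reachable from it in one or more steps. So there is an infinite path on which $C_m$ always holds and $c_0$ holds infinitely often. The value is unbounded along this path, which is impossible. Thus $F_m$ is valid.

Let $N=2^m-1$. Let $W$ be the set of triples $(v,\varepsilon,j)$ of natural numbers with $\varepsilon\leq1$, $v+\varepsilon\leq N$ and $j\geq1$, and put
\[
\rho(v,\varepsilon,j)=\omega\cdot(N-v-\varepsilon)+(j-1)\quad.
\]
We turn $W$ into a model. For each agent, the successors of $(v,\varepsilon,j)$ are all triples in $W$ with first component $v+\varepsilon$. The $b_l$ are the bits of $v$, and the $c_l$ are the carries in the addition $v+\varepsilon$, with $c_0=\varepsilon$. Then $C_m$ holds everywhere. For $w=(v,\varepsilon,j)$ let $H_w$ consist of
\begin{enumerate}
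\item[(a)] all literals and all subformulas of $\bar C_m$ which are false at $w$,
\item[(b)] $F_m$, $\cb\bar c_0$, $\cd D_m$, $D_m$ and the parts of $\Diamond^kD_m$ for all $k\geq1$,
\item[(c)] the $1$-parts of $\Box^j\bar c_0$.
\end{enumerate}
This is a Hintikka set, and $H_w/i\subseteq H_{w'}$ for every successor $w'$ of $w$. Its only formula of the form $\Box_iA$ is $\Box_1\Box^{j-1}\bar c_0$.

Let $\beta<\rho(w)$. If $j>1$, take $w'=(v+\varepsilon,0,j-1)$. Then $\rho(w')+1=\rho(w)$ and $\Box^{j-1}\bar c_0\in H_{w'}$. If $j=1$, then $v+\varepsilon<N$ since $\rho(w)>0$. Take $w'=(v+\varepsilon,1,j')$ with $j'$ so large that $\rho(w')\geq\beta$. Then $\bar c_0\in H_{w'}$ by (a).

So we have a ranked family. Since $F_m\in H_{(0,0,j)}$ for all $j$, the Boundedness Lemma gives depth at least $\sup_j(\omega\cdot N+j)=\omega\cdot2^m$.
\end{proof}

For proofs with cut we need a total family. Fix a model with one state, which is its own successor for each agent, and let $H_0$ be the set of formulas false in it. This is a Hintikka set which contains $A$ or $\bar A$ for each $A$. Further, $H_0/i\subseteq H_0$, and $\Box_iA\in H_0$ implies $A\in H_0$. So if each $H_w$ is the union of $H_0$ and a set without $\Diamond_i$-formulas and $\cd$-formulas, then the condition on ranked families holds for the boxes in $H_0$ with $w'=w$.

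\begin{corollary}[The ordinal of common knowledge]\label{c:ck}
The ordinal of $\GC$ and of $\DC$ is $\omega^2$, with or without cut.
\end{corollary}
\begin{proof}
By Theorem~\ref{t:ck} it remains to give a lower bound for proofs with cut. Consider the valid formulas $A_0=p\vee\bar p$ and $A_{l+1}=\cb A_l$. For $l\geq0$ and $j\geq1$ let $H_{(l,j)}$ consist of $H_0$, $A_{l+1}$ and the $1$-parts of $\Box^jA_l$, and let $\rho(l,j)=\omega\cdot l+(j-1)$. For the box $\Box_1\Box^{j-1}A_l$ take $w'=(l,j-1)$ if $j>1$, and $w'=(l-1,j')$ with $j'$ large if $j=1$ and $l>0$. This is a total ranked family, so $A_{l+1}$ needs depth at least $\omega\cdot(l+1)$.
\end{proof}

\section{Systems for the Modal $\mu$-Calculus}

The Gap Lemma relies on the $\Box_i$-rule discarding all but one of the approximations in a sequent. In the $\mu$-calculus approximations also occur under diamonds, so unboundedly many of them can accumulate. We show that one for each position in the conclusion is enough. A sequent is then described by finitely many counters, and we can bound the depth of proofs by counting.

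\subsection{The Sequent Systems}

\textbf{Formulas.} Formulas are now given by
\[
A::=p\mid\bar p\mid\top\mid\bot\mid X\mid A\vee A\mid A\wedge A\mid\Diamond_iA\mid\Box_iA\mid\mu X.A\mid\nu X.A\quad,
\]
with the usual semantics and negation. We write $A(B)$ for the result of substituting $B$ for $X$ in $A$, and we put $A^0(\top)=\top$ and $A^{k+1}(\top)=A(A^k(\top))$. Sequents contain only closed formulas, and shallow sequents are now finite sets. The \emph{length} of a shallow sequent is the number of nodes in the syntax trees of its formulas. Its \emph{$\nu$-depth} is the largest number of $\nu$-binders on a branch of these trees.

\textbf{The systems.} System $\GM$ has the axioms $\Gamma,p,\bar p$ and $\Gamma,\top$, the rules $\wedge$ and $\vee$ of $\GC$, and the rules
\[
\rul{\Box_i}{\Gamma,A}{\Diamond_i\Gamma,\Box_iA,\Sigma}\qquad
\rul{\mu}{\Gamma,A(\mu X.A)}{\Gamma,\mu X.A}\qquad
\rul{\nu}{\Gamma,A^k(\top)\quad\text{for all }k\geq1}{\Gamma,\nu X.A}\quad.
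\]
Weakening is depth-preserving admissible by a routine induction. The nested system $\DM$ has the rules $\Box_i$ and $\Diamond_i$ of $\DC$. In addition it has the axioms and the rules $\wedge,\vee,\mu,\nu$ of $\GM$, applied at any node and with the main formula kept in the premises.

\begin{fact}[Soundness and completeness]\label{f:jks}
Every valid shallow sequent is provable in $\GM$. Every sequent provable in $\GM$ or $\DM$, with or without cut, is valid.
\end{fact}

The first statement is the completeness theorem of \cite{JKS08}. There the approximations are denoted by extra symbols, and expanding these symbols turns a proof into a proof in $\GM$. The second statement follows from the finite model property \cite{Koz}, since all rules are sound in finite models.

In the definition of a Hintikka set $H$ we now require $\top\notin H$ and replace clauses 3 and 4 by the following. If $\mu X.A\in H$ then $A(\mu X.A)\in H$, and if $\nu X.A\in H$ then $A^k(\top)\in H$ for some $k\geq1$. Lemmas~\ref{l:embed} and~\ref{l:bound} then hold for $\GM$ and $\DM$ with the same proofs: the cases for $\cd$ disappear, and $\mu$ and $\nu$ are handled like $\vee$ and $\cb$.

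\textbf{Annotated positions.} Fix a shallow sequent $\Gamma_0$ of length $n$ and $\nu$-depth $d$. A \emph{position} is a node in the syntax tree of one of its formulas. The children of a position $x$ are written $x'$ and $x''$. Let $d(x)$ be the number of proper ancestors of $x$ which are $\nu$-binders. An \emph{annotated position} is a pair $(x,u)$ with $u\in\N^{d(x)}$, where the entries of $u$ belong to these binders, outermost first. For an ancestor $y$ of $x$ let $u|y$ be the prefix of $u$ of length $d(y)$.

We define the closed formula $\den{x,u}$ \emph{denoted} by $(x,u)$ by recursion on the distance of $x$ from the root. It is the subformula at $x$, with each free variable replaced as follows. Let $y$ be the binder of that variable.
\begin{itemize}
\item If $y$ is a $\mu$-binder, substitute $\den{y,u|y}$.
\item If $\den{y,u|y}=\nu X.A$ and $k$ is the entry of $u$ which belongs to $y$, substitute $A^k(\top)$.
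\end{itemize}
For a set $\Delta$ of annotated positions, $\den\Delta$ is the set of formulas which they denote. Let $\Delta_0$ be the set of roots with empty annotations, so that $\den{\Delta_0}=\Gamma_0$.

A position is \emph{local} if it is not a literal, $\bot$ or a modality. Figure~\ref{f:opt} assigns \emph{options} to each local annotated position. The following is immediate from the definitions.
\begin{itemize}
\item If $x$ is $\vee$, $\wedge$, $\mu$ or $\nu$, then the options of $(x,u)$ denote the formulas which replace $\den{x,u}$ in the premises of the rule for that connective. In particular, $\den{x,u}=\nu X.A$ implies $\den{x',uk}=A^{k+1}(\top)$.
\item If $x$ is a variable, then $(x,u)$ either has no option and denotes $\top$, or it denotes the same formula as its option.
\end{itemize}

\begin{figure}[t]
\centering
\fbox{\begin{tabular}{ll}
the position $x$ is & the options of $(x,u)$ are\\\hline
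$\top$ & none\\
$\vee$ & $\{(x',u),(x'',u)\}$\\
$\wedge$ & $\{(x',u)\}$ and $\{(x'',u)\}$\\
$\mu$ & $\{(x',u)\}$\\
$\nu$ & $\{(x',uk)\}$ for each $k\geq0$\\
a variable bound by $\mu$ at $y$ & $\{(y,u|y)\}$\\
a variable bound by $\nu$ at $y$, with entry $0$ & none\\
a variable bound by $\nu$ at $y$, with entry $k+1$ & $\{(y',(u|y)k)\}$
\end{tabular}}
\caption{Options. The entry of a variable is the entry of $u$ which belongs to its binder.}\label{f:opt}
\end{figure}

\textbf{The annotated system.} The sequents of system $\Ann$ are finite sets $\Delta$ of annotated positions. It has three rules with conclusion $\Delta$.
\begin{itemize}
\item[$\mathsf{ax}$] If $\Delta$ contains positions labelled $p$ and $\bar p$, there are no premises.
\item[$\mathsf{loc}$] Choose a local $(x,u)\in\Delta$. For each of its options $O$ there is one premise, which may be any subset of $\Delta\cup O$.
\item[$\mathsf{mod}$] Choose $(x,u)\in\Delta$ with $x$ labelled $\Box_i$. The premise consists of $(x',u)$ and of all $(z',v)$ such that $(z,v)\in\Delta$ and $z$ is labelled $\Diamond_i$.
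\end{itemize}

\begin{lemma}[Translation]\label{l:trans}\hspace{0mm}\\
(i) If $\GM$ proves $\Gamma$ and $\Gamma\subseteq\den\Delta$, then $\Ann$ proves $\Delta$.\\
(ii) If $\Delta$ has a proof of depth $\alpha$ in $\Ann$, then $\den\Delta$ has a proof of depth at most $\alpha$ in $\GM$.
\end{lemma}
\begin{proof}
For (i) we use induction on the proof of $\Gamma$. First apply $\mathsf{loc}$ upwards to variables, discarding nothing, until the options of all variables are present. This terminates, because the option of a variable is either a binder or has an annotation with a smaller sum. If we meet a variable without an option, we are done. Otherwise each formula of $\Gamma$ is now denoted by a position which is not a variable, and which is therefore labelled by the main connective of that formula. So we can copy the last rule of the given proof by $\mathsf{ax}$, $\mathsf{loc}$ or $\mathsf{mod}$, again discarding nothing. Each premise denotes a superset of the corresponding premise in $\GM$, so the induction hypothesis applies.

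For (ii) we use induction and weakening. An instance of $\mathsf{loc}$ for a variable becomes the $\top$-axiom or disappears. Every other rule becomes an axiom or one rule of $\GM$.
\end{proof}

\subsection{Thin Proofs}

\begin{definition}[thin]
A sequent of $\Ann$ is \emph{thin} if it contains at most one annotation for each position. A proof is \emph{thin} if all its sequents are. For thin $\Pi$ let $\hgt(\Pi)$ be the least depth of a thin proof of $\Pi$, or $\infty$ if there is none. Annotations of equal length are ordered entrywise by $\leq$. For thin sequents, $\Pi\leq\Pi'$ means that they have the same positions and that each annotation in $\Pi$ is at most the one in $\Pi'$.
\end{definition}

Let $Q$ be the set of all sets of positions and let $r=\sum_xd(x)$, so $|Q|=2^n$ and $r\leq nd$. We order $Q\times\N^r$ by equality on $Q$ and entrywise on $\N^r$. Filling in zeros for absent positions embeds the thin sequents into this order.

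\begin{lemma}[Monotonicity]\label{l:mono}
If $\Pi\leq\Pi'$ then $\hgt(\Pi)\leq\hgt(\Pi')$.
\end{lemma}
\begin{proof}
By induction on a thin proof of $\Pi'$. We apply its last rule to the same position in $\Pi$. The cases $\mathsf{ax}$ and $\mathsf{mod}$ are clear. For $\mathsf{loc}$, let $(x,u)\in\Pi$ and $(x,u')\in\Pi'$. By Figure~\ref{f:opt}, for each option $O$ of $(x,u)$ there is an option $O'$ of $(x,u')$ with $O\leq O'$. Let $\Sigma'\subseteq\Pi'\cup O'$ be the premise for $O'$. For each element of $\Sigma'$ choose an element of $\Pi\cup O$ with the same position and at most the same annotation. These form a thin $\Sigma\leq\Sigma'$, which we take as the premise for $O$.
\end{proof}

\begin{lemma}[Truncation]\label{l:trunc}
There is a number $K$ with the following property. If a thin sequent has a thin proof after all entries above $K$ are replaced by $K$, then it has a thin proof itself.
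\end{lemma}
\begin{proof}
By Dickson's lemma, the set of thin sequents without a thin proof has finitely many minimal elements. Let $K$ bound their entries. If $\Pi$ has no thin proof, then it lies above one of these elements, and so does its truncation. By monotonicity the truncation has no thin proof.
\end{proof}

Fix such a $K$. Call an annotation, or a set of annotated positions, \emph{small} if all entries are at most $K$. For a small annotation $u$ we define an annotation $\hat u$ of the same length by reading each prefix as a numeral in base $K+1$:
\[
\hat u_j=\sum_{l\leq j}u_l\,(K+1)^{j-l}\quad.
\]
This turns the lexicographic order into the entrywise one: if $u$ is lexicographically at most $v$, then $\hat u\leq\hat v$.

A small set $\Pi$ \emph{covers} a set $\Delta$ if for each $(x,v)\in\Delta$ there is $(x,u)\in\Pi$ with $\hat u\leq v$. Let $\min\Pi$ be the thin subset of $\Pi$ which keeps the lexicographically least annotation of each position. By the previous observation, $\min\Pi$ covers every set which $\Pi$ covers.

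\begin{lemma}[Thinning Lemma]\label{l:thin}
If $\Delta$ is provable in $\Ann$, then every small thin sequent $\Pi$ which covers $\Delta$ has a thin proof.
\end{lemma}
\begin{proof}
By induction on the proof of $\Delta$. If it ends in $\mathsf{ax}$, then $\mathsf{ax}$ applies to $\Pi$. If it ends in $\mathsf{mod}$, we apply $\mathsf{mod}$ to the same position in $\Pi$. Its premise is small and thin, and it covers the given premise.

Suppose that the proof ends in $\mathsf{loc}$ for $(x,v)$, and take $(x,u)\in\Pi$ with $\hat u\leq v$. We apply $\mathsf{loc}$ to $(x,u)$. For each option $O$ of $(x,u)$ we have to find a thin subset of $\Pi\cup O$ with a thin proof.

First let $O$ be small. We check that $O$ covers some option $O'$ of $(x,v)$.
\begin{itemize}
\item If $x$ is $\vee$, $\wedge$, $\mu$ or a variable bound by $\mu$, this is clear, since $u\mapsto\hat u$ commutes with taking prefixes.
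\item Let $x$ be a variable bound by $\nu$ whose entry is the $j$th. Since $O$ exists, we have $v_j\geq\hat u_j\geq u_j>0$, so $(x,v)$ has an option $O'$. The annotation in $O$ is $(u_1,\dots,u_{j-1},u_j-1)$. Its image is $(\hat u_1,\dots,\hat u_{j-1},\hat u_j-1)$, which is at most the annotation $(v_1,\dots,v_{j-1},v_j-1)$ in $O'$.
\item If $x$ is $\nu$ and $O=\{(x',uk)\}$, take $O'=\{(x',vL)\}$ with $L=(K+1)^{d(x)+1}$.
\end{itemize}
Hence $\min(\Pi\cup O)$ covers $\Delta\cup O'$, and thus it covers the given premise for $O'$. By the induction hypothesis it has a thin proof.

If $O$ is not small, then $x$ is $\nu$ and $O=\{(x',uk)\}$ with $k>K$. We have just seen that $\Sigma=\min(\Pi\cup\{(x',uK)\})$ has a thin proof. If $\Sigma\subseteq\Pi$, we take $\Sigma$ as the premise. Otherwise we replace $(x',uK)$ in $\Sigma$ by $(x',uk)$. The result is a thin subset of $\Pi\cup O$ whose truncation is $\Sigma$. It has a thin proof by Lemma~\ref{l:trunc}.
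\end{proof}

\subsection{An Upper Bound on the Depth of Proofs}

The next lemma is a special case of the results of \cite{dJP}. Its proof uses Carruth's theorem \cite{Car}: the type of a well-order which is the union of finitely many subsets is at most the natural sum of their types.

\begin{lemma}[Counting]\label{l:count}
Let $Q$ be finite, and let $(a_\alpha)_{\alpha<\gamma}$ be a sequence in $Q\times\N^r$ with $a_\beta\not\leq a_\alpha$ whenever $\alpha<\beta$. Then $\gamma\leq\omega^r\cdot|Q|$.
\end{lemma}
\begin{proof}
By Carruth's theorem we may assume $|Q|=1$. We use induction on $r$, the case $r=0$ being clear. Let $\beta<\gamma$. Each $a_\alpha$ with $\alpha<\beta$ is smaller than $a_\beta$ in some coordinate. So these elements lie in finitely many sets in each of which one coordinate is constant. By the induction hypothesis, each of these sets contains a subsequence of type at most $\omega^{r-1}$. Thus $\beta<\omega^r$, and hence $\gamma\leq\omega^r$.
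\end{proof}

\begin{theorem}[Upper bound]\label{t:mu}
Let $\Gamma_0$ be a shallow sequent of length $n$ and $\nu$-depth $d$. If it is valid, and in particular if it is provable with cut, then it has cut-free proofs of depth below $\omega^{nd+1}\leq\omega^{n^2}$ in both $\GM$ and $\DM$.
\end{theorem}
\begin{proof}
By Fact~\ref{f:jks} and Lemma~\ref{l:trans}(i), $\Delta_0$ is provable in $\Ann$. It is small and thin and covers itself, so by the Thinning Lemma it has a thin proof.

The values of $\hgt$ other than $\infty$ form an initial segment of the ordinals. Indeed, suppose that $\alpha$ is not a value, and let $\hgt(\Pi)\neq\infty$ be the least value above $\alpha$. The premises of the last rule in a thin proof of $\Pi$ of least depth have values below $\hgt(\Pi)$, and so below $\alpha$. This gives $\hgt(\Pi)\leq\alpha$, a contradiction.

Let $\gamma$ be this initial segment, and for each $\alpha<\gamma$ choose $\Pi_\alpha$ with $\hgt(\Pi_\alpha)=\alpha$. By monotonicity, $\Pi_\beta\not\leq\Pi_\alpha$ whenever $\alpha<\beta$. Lemma~\ref{l:count} yields
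\[
\hgt(\Delta_0)<\gamma\leq\omega^{nd}\cdot2^n<\omega^{nd+1}\quad.
\]
Lemma~\ref{l:trans}(ii) gives the bound for $\GM$, and Lemma~\ref{l:embed} gives it for $\DM$. Finally, $nd+1\leq n^2$ because $d<n$.
\end{proof}

\subsection{Lower Bounds}

The upper bound allows $d$ counters for each position. We now show that this many are needed, up to a constant factor. We use a formula with $d$ counters which returns to itself after $m$ steps. Then $m$ copies of it can run side by side, one for each residue modulo $m$. For $m,d\geq1$ and propositions $e,r,s$ let
\begin{align*}
B&=(\bar r\vee R)\wedge(\bar s\vee Z)\wedge X_1\wedge\dots\wedge X_d\quad,\\
P&=\mu R.\,\nu X_1.\cdots\nu X_d.\,\mu Z.\,\Diamond_1^mB\quad,\\
E&=\big(e\wedge(r\vee\Diamond_1^m\bar e)\big)\vee\big(s\wedge\Diamond_1(r\vee e)\big)\quad,\\
G&=\mu Y.\,(\Box_1\bot\vee E\vee P\vee\Diamond_1Y)\quad,\\
F_{m,d}&=\bar e\vee G\quad.
\end{align*}
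The formula $F_{m,d}$ has length $O(m+d)$ and $\nu$-depth $d$. Intuitively, $e$ marks the start of a round of $m$ steps, $s$ says that the current copy keeps its counters, and $r$ says that it resets them.

We identify $\N^k$ under the lexicographic order with the ordinals below $\omega^k$. For $a,b\in\N^k$ we write $a\succ b$ if they differ and, at the first entry where they do, $b$ is smaller by exactly one. For each $b$ there is an $a\succ b$. For each $\beta<a$ there is a $b$ with $a\succ b$ and $b\geq\beta$ as ordinals.

\begin{theorem}[Lower bound]\label{t:mulow}
The formula $F_{m,d}$ is valid, and each of its proofs in $\GM$ or $\DM$ has depth at least $\omega^{md}$.
\end{theorem}
\begin{proof}
\textbf{Validity.} Suppose that $F_{m,d}$ fails at a state $w_0$. Then $e$ holds at $w_0$, and $\Box_1\bot$, $E$ and $P$ fail at all states reachable from $w_0$ by zero or more steps of agent $1$. So there is an infinite path $w_0,w_1,\dots$\,. Since $E$ fails along it, $e\wedge\bar r$ holds at $w_{mt}$ for all $t$, and if $s$ holds at $w_t$ then $\bar r\wedge\bar e$ holds at $w_{t+1}$.

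For each $j<m$ the state $w_j$ satisfies
\[
\bar P=\nu R.\,\mu X_1.\cdots\mu X_d.\,\nu Z.\,\Box_1^m\big((r\wedge R)\vee(s\wedge Z)\vee X_1\vee\dots\vee X_d\big)\quad.
\]
In the usual evaluation game \cite{BrSt}, let the verifier play a winning strategy against an opponent who follows our path. The outermost variable which is regenerated infinitely often is $R$ or $Z$. Hence $r$ holds at $w_{j+mt}$ for infinitely many $t$, or $s$ holds at $w_{j+mt}$ for almost all $t$.

For $j=0$ the first alternative is excluded. If the second holds for $j$, then the first is excluded for $j+1$. So the second holds for $j=m-1$. But then $e$ fails at $w_{mt}$ for almost all $t$, a contradiction.

\textbf{The model.} We write $a\in\N^{md}$ as a sequence of blocks $a_0,\dots,a_{m-1}\in\N^d$. Let $W$ be the set of triples $(a,b,j)$ with $a\succ b$ and $0\leq j<m$, and put $\rho(a,b,j)=b$. If $j<m-1$, the only successor of $(a,b,j)$ is $(a,b,j+1)$. The successors of $(a,b,m-1)$ are all $(b,c,0)$ with $b\succ c$. For each $\beta<\rho(w)$ there is thus a successor $w'$ of $w$ with $\rho(w')\geq\beta$.

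Let $\ell$ be the index of the first block in which $a$ and $b$ differ. At $(a,b,j)$ we let $e$ hold iff $j=0$, $s$ iff $j<\ell$, and $r$ iff $j>\ell$. Then $E$ is false everywhere.

\textbf{The Hintikka sets.} For $u\in\N^d$ let $B[u]$ be the closed formula denoted by the position of $B$ with annotation $u$. Fix $w=(a,b,j)$. We describe two chains of options which end in $\Diamond_1^mB[b_j]$. The first starts at $P$. It unfolds $\mu R$, chooses the entries of $b_j$ at the $\nu$-binders, and unfolds $\mu Z$. The second starts at $B[a_j]$.
\begin{itemize}
\item If $j<\ell$, it selects the conjunct $\bar s\vee Z$, in which $\bar s$ is false at $w$. From $Z$ it returns to $\mu Z$ with annotation $a_j=b_j$, and unfolds it.
\item If $j>\ell$, it selects the conjunct $\bar r\vee R$, in which $\bar r$ is false at $w$. From $R$ it returns to $P$ and follows the first chain.
\item If $j=\ell$, it selects $X_t$, where $t$ is the first entry at which $a_j$ and $b_j$ differ. This entry of $a_j$ is positive, and the option of $X_t$ is annotated by the first $t$ entries of $b_j$. From there it follows the first chain.
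\end{itemize}
Let $H_w$ consist of
\begin{enumerate}
\item[(a)] $\bot$, and all literals and all subformulas of $E$ which are false at $w$,
\item[(b)] $G$, its unfolding $\Box_1\bot\vee E\vee P\vee\Diamond_1G$, the partial disjunctions and the four disjuncts of that unfolding, and also $F_{m,d}$ if $j=0$,
\item[(c)] $\Diamond_1^{\,l-j}B[a_l]$ for $j\leq l<m$, and $\Diamond_1^{\,m+l-j}B[b_l]$ for $0\leq l\leq j$,
\item[(d)] the formulas denoted along the two chains.
\end{enumerate}
This is a Hintikka set: the chains provide the clauses for $P$, for $B[a_j]$ and for their own members, and all other formulas in (c) are diamonds. The only box in $H_w$ is $\Box_1\bot$. The only modal formula in (d) is $\Diamond_1^mB[b_j]$, which is in (c).

Let $w'$ be a successor of $w$. Removing the outer diamond from a formula in (a) or (b) gives a formula in the same group for $w'$. The same holds for (c). For $j<m-1$ this is immediate. For $j=m-1$ the diamonds in (c) are the $\Diamond_1^{l+1}B[b_l]$ with $l<m$, and $H_{(b,c,0)}$ contains each $\Diamond_1^lB[b_l]$. Thus $H_w/1\cup\{\bot\}\subseteq H_{w'}$, and we have a ranked family.

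Each $b<\omega^{md}$ is the rank of some $(a,b,0)$, whose Hintikka set contains $F_{m,d}$. The Boundedness Lemma gives depth at least $\omega^{md}$.
\end{proof}

Taking $m=d$ shows that the exponent $n^2$ in Theorem~\ref{t:mu} is optimal up to a constant factor. Taking $d=1$ shows that formulas with a single $\nu$-binder already need depths cofinal in $\omega^\omega$.

\begin{corollary}[The ordinal of the $\mu$-calculus]
The ordinal of $\GM$ and of $\DM$ is $\omega^\omega$, with or without cut.
\end{corollary}
\begin{proof}
By Theorem~\ref{t:mu} it remains to give a lower bound for proofs with cut. Consider the valid formula $T_d=\nu X_1.\cdots\nu X_d.\,\Box_1(X_1\wedge\dots\wedge X_d)$. Let $C[u]$ be the formula denoted by its conjunction with annotation $u$. For $a\succ b$ in $\N^d$ there are chains of options from $T_d$ and from $C[a]$ to $\Box_1C[b]$, as in the case $j=\ell$ above.

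Let $H_{(a,b)}$ consist of the formulas on these chains and of the set $H_0$ of closed formulas which are false in the one-state model used for Corollary~\ref{c:ck}. The set $H_0$ is still a Hintikka set, because in a one-state model $\nu X.A$ and $A(\top)$ have the same truth value. Put $\rho(a,b)=b$. For the box $\Box_1C[b]$ and $\beta<b$, take $w'=(b,c)$ with $b\succ c$ and $c\geq\beta$. This is a total ranked family, so $T_d$ needs depth at least $\omega^d$.
\end{proof}

\section{Discussion}

We have seen that the worst-case depth of cut-free proofs for formulas of length $n$ is $\omega\cdot2^{\Theta(n)}$ for common knowledge and $\omega^{\Theta(n^2)}$ for the $\mu$-calculus. So the ordinal $\varphi_20$ reflects the method of predicative cut-elimination rather than the logic. By the Boundedness Lemma, the depth of a proof bounds the rank of every ranked family which pretends to refute its conclusion.

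\textbf{Relation to formula ranks.} Alberucci, Kr\"ahenb\"uhl and Studer \cite{AKS} give a rank function with range $\omega^\omega$ on $\mu$-formulas under which a fixpoint exceeds its approximations. This does not bound the depth of proofs in $\GM$, because the $\mu$-rule can unfold the same formula again and again. Ranks do bound proofs in substructural systems where proof search terminates, such as infinitary action logic without contraction \cite{KS} and the systems of Das and Pshenitsyn for linear logic with fixpoints \cite{DP}. Pshenitsyn \cite{Psh} obtains the exact ordinal $\omega^\omega$ for an extension of action logic from a hardness result in the hyperarithmetical hierarchy. That route is not available for our logics, which are decidable.

\textbf{Relation to finitary and non-wellfounded systems.} J\"ager, Kretz and Studer \cite{JKS07,JKS08} use the finite model property to replace the infinitary rules by finitary ones. This changes the systems, whereas we have to prove all premises of the infinitary rules. Studer \cite{Stu} translates proofs with the $\omega$-rule into non-wellfounded proofs. For non-wellfounded systems there are now syntactic cut-elimination results, for the master modality \cite{SMS} and for the $\mu$-calculus \cite{BaSa}.

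\textbf{Relation to closure ordinals.} The bound $\omega^2$ also appears in the work of Afshari, Barlucchi and Leigh \cite{ABL}. There it bounds the number of iterations after which a fixpoint is reached in all models, which is a different quantity from the depth of proofs.

\textbf{Future work.} The Gap Lemma and the Thinning Lemma work on proofs alone, but they are not local rewriting procedures. For common knowledge they follow the syntactic cut-elimination of \cite{BS09,Bru}. For the full $\mu$-calculus we take the admissibility of cut from the completeness theorem, and we do not give a procedure which reduces cuts in $\GM$. Such procedures are known for fragments \cite{BS12,MiSt}, and Theorem~\ref{t:mu} can be applied to their output. It would also be interesting to find the ordinals of common knowledge over the other logics of the modal cube. With symmetry or euclideanness, formulas travel towards the root of a nested sequent, and the proof of the Gap Lemma no longer applies.

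\end{document}
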